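\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\crs}{\operatorname{cr}_{\Sigma}}
\newcommand{\PP}{\mathcal P}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\MM}{\mathcal M}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\E}{\mathbb E}

\title{\textbf{Albertson's Conjecture on Surfaces\\ of Euler Genus at Most 12}\\[0.4em]
\large A homological crossing inequality, blown-up embeddings, and random rerouting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Albertson's conjecture, now a theorem, says that no $r$-chromatic graph can be drawn in the plane with fewer crossings than $K_r$. We prove the same statement, for every $r$, on every closed surface of Euler genus at most $12$. This includes the projective plane, the torus, and the Klein bottle. For large $r$ we reach Euler genus $29$.

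The main tool is an extension to all closed surfaces of Hungerl\"ander's planar crossing inequality. Compared with drawings of $K_r$ obtained by blowing up an embedded complete graph, it excludes critical graphs with more than about $7r/5$ vertices. A drawing of a smaller critical graph is converted directly into a drawing of $K_r$ by a random rerouting.
\end{abstract}

\section{Introduction and main result}
Graphs are finite and simple, and surfaces are closed and connected. The Euler genus of a surface $\Sigma$ is $2$ minus its Euler characteristic, and $\crs(G)$ is the least number of crossings in a drawing of $G$ on $\Sigma$. We study the implication
\begin{equation}\label{eq:alb}
\chi(G)\ge r\quad\Longrightarrow\quad \crs(G)\ge\crs(K_r).
\end{equation}
On the sphere this is Albertson's conjecture. The ranges $r\le12$, $16$, $18$, $24$, and $29$ were reached in turn by Albertson, Cranston, and Fox~\cite{ACF}, Bar\'at and T\'oth~\cite{BT}, Ackerman~\cite{Ack}, Cranston~\cite{Cr}, and Cao and Mehat~\cite{CM}. Fox, Pach, and Suk~\cite{FPS} treated graphs with at most $(1.64-o(1))r$ vertices.

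Sadhu~\cite{Sa} has since given a computer-assisted proof for all $r$. Hungerl\"ander~\cite{Hu} obtained a short proof for $r\ge9$ from a new crossing inequality, which grew out of OpenAI's proof of the Harary--Hill conjecture~\cite{OAI}. These proofs concern the sphere. We add eighteen surfaces: the orientable ones of genus $1,\dots,6$ and the nonorientable ones of genus $1,\dots,12$.

\begin{theorem}[Main theorem]\label{thm:main}
If $\Sigma$ has Euler genus at most $12$, then \eqref{eq:alb} holds for every $r$ and every graph $G$.
\end{theorem}

More can be said when $r$ is large.

\begin{theorem}\label{thm:large}
For every surface $\Sigma$ there is an $r_\Sigma$ such that, for $r\ge r_\Sigma$, implication \eqref{eq:alb} holds
\begin{enumerate}
\item[(a)] for all $G$ with at most $1.65r$ vertices, and
\item[(b)] for all $G$, if $\Sigma$ has Euler genus at most $29$.
\end{enumerate}
\end{theorem}

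We expect \eqref{eq:alb} to hold for every surface and every $r$, but we do not prove this.

No formula for $\crs(K_r)$ is available off the sphere; the toroidal crossing number of $K_{11}$ was found only recently~\cite{K11}. Our numerical comparisons rest instead on the following lower bound.

\begin{theorem}\label{thm:ineq}
Let $\Sigma$ have Euler genus $g$, and let $G$ have $n$ vertices and $m$ edges. For every integer $t$ with $3\le t\le n$,
\begin{equation}\label{eq:ineq}
\crs(G)\ge\binom{t-1}{2}\left(m-tn-\frac{(g-2)\,t(t+1)}{4}\right).
\end{equation}
\end{theorem}

The case $t=3$ is the Euler bound of Kainen~\cite{Ka}. The case $g=0$ is Hungerl\"ander's inequality~\cite[Theorem~1]{Hu}, and our proof is an adaptation of his.

\section{Preliminaries}
\subsection{Drawings and embeddings}
In a crossing-minimal drawing on any surface, no edge crosses itself and adjacent edges do not cross. The parameter $\crs$ is monotone under subgraphs and invariant under subdivision. Inserting a crosscap at a crossing removes that crossing. We write $(a)_i=a(a-1)\cdots(a-i+1)$ and $a_+=\max\{a,0\}$.

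\begin{theorem}[Map Color Theorem~\cite{Ri}]\label{thm:RY}
For $h\ge3$, the graph $K_h$ embeds in every surface of Euler genus at least $(h-3)(h-4)/6$, except that $K_7$ does not embed in the Klein bottle.
\end{theorem}

\subsection{Critical-graph structure and edge bounds}
A graph is $k$-critical if it has chromatic number $k$ and all its proper subgraphs are $(k-1)$-colorable. Its minimum degree is then at least $k-1$.

\begin{theorem}[Gallai~\cite{Ga}]\label{thm:gallai}
An $r$-critical graph with at most $2r-2$ vertices is a join of graphs $G_i$, where $G_i$ is $k_i$-critical, $|V(G_i)|\ge2k_i-1$, and $\sum_i k_i=r$.
\end{theorem}

\begin{theorem}\label{thm:BT}
Let $F$ be a $k$-critical graph, $k\ge4$, that contains no subdivision of $K_k$. Then
\begin{enumerate}
\item[(a)] $|E(F)|\ge(k-1)|V(F)|/2+k-3$ \textup{(Bar\'at--T\'oth~\cite[Corollary~7]{BT}, using a theorem of Kostochka and Stiebitz);}
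\item[(b)] $|V(F)|\ge k+6$ \textup{(Bar\'at--T\'oth~\cite[Corollary~11]{BT} and Luiz--Richter~\cite[Theorem~1]{LR}).}
\end{enumerate}
\end{theorem}

\subsection{Minimal counterexamples}
Fix $r$ and a surface $\Sigma$ other than the sphere. A \emph{minimal counterexample} is a graph $G$ violating \eqref{eq:alb} with the fewest vertices and, subject to that, the fewest edges. It is $r$-critical and contains no subdivision of $K_r$. Since $K_6$ embeds in $\Sigma$, we have $r\ge7$. Write $n=r+s$ for its order and $m$ for its size. By Theorem~\ref{thm:BT}(b), $s\ge6$.

\begin{lemma}[Location of the nonedges]\label{lem:structure}
Let $G$ be a minimal counterexample with $s\le r-2$. Then $G$ has at most $s^2-s/2+2$ nonedges. For some integer $1\le q\le s/6$, they all lie in a set of at most $2s+q$ vertices, and each vertex is in at most $s-6(q-1)$ of them.
\end{lemma}
\begin{proof}
Let $G_1,\dots,G_q$ be the factors in Theorem~\ref{thm:gallai} with more than one vertex, and let $G_i$ have $k_i+s_i$ vertices. Then $\sum s_i=s$ and $k_i\le s_i+1$.

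Suppose $G_i$ contains a subdivision of $K_{k_i}$. Replacing $G_i$ by $K_{k_i}$ gives a smaller $r$-chromatic graph, a subdivision of which lies in $G$. This contradicts minimality. Hence $k_i\ge4$, and Theorem~\ref{thm:BT} applies to $G_i$. In particular $s_i\ge6$.

The factor $G_i$ has at most $2s_i+1$ vertices, each in at most $s_i\le s-6(q-1)$ nonedges. Its number of nonedges is at most
\[
\frac{(k_i+s_i)s_i}{2}-k_i+3\le s_i^2-\frac{s_i}2+2 .
\]
The right side is superadditive in $s_i$, so summing completes the proof.
\end{proof}

Put
\begin{align*}
M(r,s,t)&=\frac{r(r-1)}2+rs-\frac{s^2}2-2-t(r+s),\\
B_g(r,s,t)&=\binom{t-1}2\left(M(r,s,t)-\frac{(g-2)\,t(t+1)}4\right).
\end{align*}

\begin{lemma}[Edge bound]\label{lem:edges}
Let $G$ be a minimal counterexample. If $s\le r-1$, then $m-tn\ge M(r,s,t)$ for every $t$. For arbitrary $s$, if $3\le t\le(r-1)/2$, then
\[
m-tn\ge M(r,\sigma,t)\qquad\text{for every real }\sigma\le\min\{s,\,r-2t+1\}.
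\]
\end{lemma}
\begin{proof}
The first assertion follows from Lemma~\ref{lem:structure} when $s\le r-2$, and from Theorem~\ref{thm:BT}(a) when $s=r-1$. For $t\le(r-1)/2$ the bound on $m-tn$ given by Theorem~\ref{thm:BT}(a) is nondecreasing in $n$. Hence $m-tn\ge M(r,r-1,t)$ whenever $s\ge r-1$. Finally, $M(r,\cdot,t)$ is a concave quadratic, symmetric about $r-t$, so it is at least $M(r,\sigma,t)$ on $[\sigma,r-1]$.
\end{proof}

By Theorem~\ref{thm:ineq}, each of these bounds gives the corresponding $B_g$ as a lower bound for $\crs(G)$, provided $\Sigma$ has Euler genus at most $g$.

\section{A crossing inequality on surfaces}
We prove Theorem~\ref{thm:ineq}. The polynomial lemma, the isotropy argument, and the descent are those of~\cite[Section~2]{Hu}, which builds on~\cite{OAI}. They use two properties of the plane: any two cycles have intersection number zero, and every cycle has a potential. We recover the first by confining homology classes to a Lagrangian subspace. The second then fails only through periods, and we show that these are paid for by linear relations among the added constraints. We give the whole argument.

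\subsection{Symmetric polynomials}
Let $\PP_k$ be the space of real symmetric polynomials in two variables, of degree at most $k$ in each. It has dimension $\binom{k+2}2$ for $k\ge0$, and we put $\PP_k=0$ for $k<0$. Let $\ell_x(y,y')=(x-y)(x-y')$. There is a finite expansion
\begin{equation}\label{eq:expand}
(\ell_x\ell_u)(y,y')=\sum_a \pi_a(x,u)\,\pi'_a(y,y'),\qquad \pi_a,\pi_a'\in\PP_2 .
\end{equation}

\begin{lemma}[Hungerl\"ander]\label{lem:poly}
Let $k\ge1$.
\begin{enumerate}
\item[(a)] For distinct reals $x,x',x''$ we have $\PP_k=\ell_x\PP_{k-1}+\ell_{x'}\PP_{k-1}+\ell_{x''}\PP_{k-1}$.
\item[(b)] Let $\rho$ map $\PP_k$ linearly to the polynomials in one variable of degree less than $k$. If $\rho(\ell_x\psi)(x)=0$ for all real $x$ and all $\psi\in\PP_{k-1}$, then $\rho=0$.
\item[(c)] For $k\ge2$, the rule $\widetilde W(\psi)(x,u)=W(\ell_x\ell_u\psi)(x,u)$ defines a linear bijection $W\mapsto\widetilde W$ from $\Hom(\PP_k,\PP_{k-2})$ to $\Hom(\PP_{k-2},\PP_k)$.
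\end{enumerate}
\end{lemma}
\begin{proof}
Fix distinct $x_1,\dots,x_{k+2}$. The products of $k$ distinct factors $\ell_{x_i}$ form a basis of $\PP_k$, because at $(x_a,x_b)$ only the product omitting $a$ and $b$ is nonzero. Each product contains one of any three given factors, which proves (a). The image of a product under $\rho$ has $k$ roots, which proves (b).

In (c), $\widetilde W(\psi)\in\PP_k$ by \eqref{eq:expand}. Suppose $\widetilde W=0$. For fixed $x$, part (b) with $k-1$ in place of $k$ shows that $W(\ell_x\psi')(x,\cdot)=0$ for all $\psi'\in\PP_{k-1}$. For fixed $u$, part (b) then gives $W(\varphi)(\cdot,u)=0$ for all $\varphi$. So the map is injective, and the two dimensions agree.
\end{proof}

\subsection{Reductions and potentials}
A drawing on a nonorientable surface lifts to the orientable double cover. This doubles $n$, $m$, $g-2$, and the number of crossings. We may therefore assume that $\Sigma$ is oriented, of genus $\gamma=g/2$.

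For $n=t$ the right side of \eqref{eq:ineq} is at most zero. Deleting a vertex of degree at most $t$ does not decrease it. By induction on $n$, we may assume that all degrees exceed $t$. Put $d=t-1$.

Fix a crossing-minimal drawing. Choose disjoint oriented simple closed curves $C_1,\dots,C_\gamma$ with connected complement, in general position with the drawing. Let $I(e,f)$ and $I(e,C_\nu)$ be the signed numbers of times that an oriented edge $e$ crosses an oriented edge $f$ or the curve $C_\nu$. In sums over edges, each edge has one fixed orientation.

A \emph{chain} is a real function $z$ on oriented edges with $z(ji)=-z(ij)$. It is a \emph{flat cycle} if
\begin{equation}\label{eq:flat}
\sum_{j\in N(i)}z(ij)=0\ \text{ for every vertex }i,\qquad
\sum_e I(e,C_\nu)z(e)=0\ \text{ for every }\nu .
\end{equation}
The classes of the $C_\nu$ are independent, and their span is its own orthogonal complement for the intersection form on $H_1(\Sigma;\mathbb R)$. Hence a flat cycle $z$ is homologous to $\sum_\nu b_\nu(z)C_\nu$, with unique coefficients that are linear in $z$. In particular, two flat cycles have intersection number zero.

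Since $z-\sum_\nu b_\nu(z)C_\nu$ is null-homologous, its intersection number with a path from a fixed base point depends only on the end of the path. Call this number $\omega_A(z)$ when the path ends in a \emph{corner} $A$, that is, a small sector between consecutive edges at a vertex. The values in the two corners on either side of an edge $e$ at a vertex differ by $\pm z(e)$. If $A$ and $B$ are the corners at $i$ and $j$ on the right of $e=ij$, then walking alongside $e$ gives
\begin{equation}\label{eq:walk}
\omega_B(z)-\omega_A(z)=\sum_f I(e,f)z(f)-\sum_\nu I(e,C_\nu)b_\nu(z).
\end{equation}

\subsection{A dimension count}
Give the vertices distinct real labels $\xi_i$. For $e=ij$ write $\varphi(e)=\varphi(\xi_i,\xi_j)$, and let $\varphi z$ be the chain $e\mapsto\varphi(e)z(e)$. Let $\ZZ_k$ be the space of chains $z$ such that $\varphi z$ is a flat cycle for every $\varphi\in\PP_k$.

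As $\varphi$ runs over $\PP_d$, the polynomial $\varphi(\xi_i,\cdot)$ runs over all polynomials of degree at most $d$. Thus $\ZZ_d$ is defined by $t$ linear equations for each vertex and $\binom{t+1}2$ for each curve. The linear relations among these equations form the space $\MM$ of families $((X_i),(P_\nu))$, with $X_i$ a polynomial in one variable of degree at most $d$ and $P_\nu\in\PP_d$, such that
\[
X_i(\xi_j)-X_j(\xi_i)=\sum_\nu I(ij,C_\nu)P_\nu(\xi_i,\xi_j)\qquad\text{for every edge }ij .
\]
Let $\MM_0$ consist of the families with all $P_\nu=0$ and $X_i=P(\xi_i,\cdot)$ for a single $P\in\PP_d$. As $n>d$, it has dimension $\binom{t+1}2$. Therefore
\begin{equation}\label{eq:dim}
\dim\ZZ_d=m-tn-(\gamma-1)\binom{t+1}2+\dim(\MM/\MM_0).
\end{equation}

Regard $z\in\PP_{d-2}\otimes\ZZ_d$ as a polynomial family of chains $z_{x,u}$, and write $z_e=z_{\xi_i,\xi_j}$ for $e=ij$. Let $T$ be the set of ordered pairs $(e,f)$ of edges with $I(e,f)\ne0$, so that $|T|\le2\crs(G)$. Let $\mathcal K$ be the kernel of the evaluation map $z\mapsto(z_e(f))_{(e,f)\in T}$.

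Put $Q(ij,f)=\ell_{\xi_i}(f)\ell_{\xi_j}(f)$. This vanishes exactly when $ij$ and $f$ share an end. We claim that
\[
\sum_{(e,f)\in T}I(e,f)\,Q(e,f)\,z_f(e)\,z'_e(f)=0\qquad\text{for all }z,z'\in\PP_{d-2}\otimes\ZZ_d .
\]
As in~\cite{SS}, let $I'(e,f)$ count the signed crossings of $e$ with the copy of $f$ in a slightly perturbed drawing. Then $I'=I$ on pairs with no common end, and $I'$ computes intersection numbers of cycles. We may thus replace $I$ by $I'$ and sum over all pairs. For $z=\psi\otimes w$ and $z'=\psi'\otimes w'$, formula \eqref{eq:expand} turns the sum into a sum of intersection numbers of the flat cycles $\pi_a\psi'w$ and $\pi'_a\psi w'$. This proves the claim.

So the image of the evaluation map is totally isotropic for a nondegenerate bilinear form on $\mathbb R^T$. Its dimension is at most $|T|/2$, and hence
\[
\crs(G)\ge\binom{t-1}2\dim\ZZ_d-\dim\mathcal K .
\]
By \eqref{eq:dim}, it remains to find a linear injection $\mathcal K\to\Hom(\PP_{d-2},\MM/\MM_0)$.

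\subsection{The kernel}
For $z\in\mathcal K$ and $\psi\in\PP_{d-2}$ define
\begin{equation}\label{eq:XP}
X_i^\psi(u)=\omega_A(\ell_{\xi_i}\ell_u\psi\,z_{\xi_i,u}),\qquad
P_\nu^\psi(x,u)=b_\nu(\ell_x\ell_u\psi\,z_{x,u}),
\end{equation}
where $A$ is a corner at $i$. The choice of $A$ is immaterial, because $\ell_{\xi_i}$ vanishes on all edges at $i$. These polynomials have degree at most $d$ in each variable. Apply \eqref{eq:walk} along $e=ij$ to $\ell_{\xi_i}\ell_{\xi_j}\psi z_e$. The first sum vanishes since $z\in\mathcal K$, so the family \eqref{eq:XP} lies in $\MM$. This defines the required linear map. The next lemma, with $k=d$, shows that it is injective and completes the proof of Theorem~\ref{thm:ineq}.

\begin{lemma}[Descent]
Let $2\le k\le d$, and let $z\in\PP_{k-2}\otimes\ZZ_k$ satisfy $z_e(f)=0$ for all $(e,f)\in T$. Suppose that for every $\psi\in\PP_{k-2}$, all $P^\psi_\nu$ vanish and there is $P(\psi)\in\PP_k$ with $X_i^\psi=P(\psi)(\xi_i,\cdot)$ for all $i$. Then $z=0$.
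\end{lemma}
\begin{proof}
We use induction on $k$. The injectivity in Lemma~\ref{lem:poly}(c) gives
\begin{equation}\label{eq:periods}
b_\nu(\varphi z_{x,u})=0\qquad\text{for all }\varphi\in\PP_k\text{ and all }\nu,x,u.
\end{equation}
The polynomial $P(\psi)$ is unique, hence linear in $\psi$. Choose $W$ with $\widetilde W=P$. For a corner $A$ at $i$ and $\varphi\in\PP_k$, put
\[
R_A(\varphi)(u)=\omega_A(\varphi z_{\xi_i,u})-W(\varphi)(\xi_i,u).
\]
This has degree at most $k-2$ in $u$. Across an edge $e$ at $i$ it changes by $\pm\varphi(e)z_{\xi_i,u}(e)$.

The choice of $W$ gives $R_A(\ell_{\xi_i}\ell_u\psi)(u)=0$. By Lemma~\ref{lem:poly}(b),
\begin{equation}\label{eq:own}
R_A(\varphi)=0\quad\text{if $\ell_{\xi_i}$ divides }\varphi.
\end{equation}
For the corners $A,B$ on the right of an edge $ij$, equations \eqref{eq:walk} and \eqref{eq:periods} give $R_A(\varphi)(\xi_j)=R_B(\varphi)(\xi_i)$. Using \eqref{eq:own} at $j$, we obtain
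\begin{equation}\label{eq:other}
R_A(\varphi)(\xi_j)=0\quad\text{if $\ell_{\xi_j}$ divides }\varphi.
\end{equation}

Fix $i$. We prove the following for $a=k-1,\dots,0$. If $ij_1,\dots,ij_a$ are consecutive edges at $i$ and $\ell_{\xi_{j_1}}\cdots\ell_{\xi_{j_a}}$ divides $\varphi$, then $R_A(\varphi)=0$ in the $a+1$ corners bordering these edges. For $a=0$ the corner is arbitrary.

The polynomials $R_A(\varphi)$ in these corners coincide. For $a=k-1$ they have $k-1$ roots by \eqref{eq:other}, so they vanish. For smaller $a$, let $ij_0$ and $ij_{a+1}$ be the next edges on the two sides. They are distinct by the degree assumption. By Lemma~\ref{lem:poly}(a), we may assume that $\varphi$ has a further factor $\ell_{\xi_i}$, $\ell_{\xi_{j_0}}$, or $\ell_{\xi_{j_{a+1}}}$. Then \eqref{eq:own} or the case $a+1$ applies.

Thus $R_A=0$ for every corner. Taking $\varphi=1$ gives $z_{\xi_i,u}(e)=0$ for every edge $e$ at $i$. By symmetry in $x$ and $u$, the polynomial $z_{x,u}(e)$ is divisible by $\ell_x(e)\ell_u(e)$. Hence
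\[
z_{x,u}=\ell_x\ell_u z'_{x,u},
\]
where the entries of $z'$ lie in $\PP_{k-4}$. If $k<4$, we are done.

Let $k\ge4$, and let $\eta$ be any of the linear functionals in \eqref{eq:flat}. Then $\eta(\ell_x\ell_u\psi z'_{x,u})=\eta(\psi z_{x,u})=0$ for $\psi\in\PP_{k-4}$. By Lemma~\ref{lem:poly}(c), $\eta(\varphi z'_{x,u})=0$ for all $\varphi\in\PP_{k-2}$. So $z'\in\PP_{k-4}\otimes\ZZ_{k-2}$. It vanishes on $T$, since $Q$ is nonzero there. Its polynomials \eqref{eq:XP} are
\[
\omega_A(\psi z_{\xi_i,u})=W(\psi)(\xi_i,u)\qquad\text{and}\qquad b_\nu(\psi z_{x,u})=0,
\]
with $W(\psi)\in\PP_{k-2}$. By induction, $z'=0$.
\end{proof}

\section{Drawings of complete graphs}
We apply the classical vertex-duplication construction, familiar from Zarankiewicz's drawings, to an embedded $K_h$. Put
\[
\kappa_h=6h^2-14h+15,\qquad u_h=\frac{\kappa_h}{48h^3},\qquad
U_h(r)=u_h\,r\left(r-\frac52\right)\left(r-\frac h2\right)^2 .
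\]

\begin{lemma}[Blow-up bounds]\label{lem:blow}
Suppose that $K_h$ embeds in $\Sigma$, where $6\le h\le16$.
\begin{enumerate}
\item[(a)] If $h\le r<2h$, then $\crs(K_r)\le(r-h)\lfloor(r-3)^2/4\rfloor-\binom{r-h}2$.
\item[(b)] If $r\ge2h$, or if $r\ge h$ and $h\le12$, then $\crs(K_r)\le U_h(r)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Partition $V(K_r)$ into classes of sizes $a_1,\dots,a_h$ differing by at most one, and assign the classes to the vertices of $K_h$. At each vertex of $K_h$, divide the cyclic order of its edges into an upper and a lower interval.

Process the vertices in turn. Replace the current vertex by its class, placed on a short horizontal segment. Replace each incident edge by a narrow bundle, with one curve from each new vertex. Near the segment these curves are straight and leave upward or downward. Copies of an edge made at earlier steps stay in the interval of that edge. Any two new vertices and any two bundles on the same side create exactly one crossing. Draw each edge inside the class as a very flat arc, above or below the segment according to an independent fair coin.

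Classify the $4$-sets of vertices by their intersections with the classes.
\begin{itemize}
\item Type $(1,1,1,1)$ carries no crossing, and type $(2,2)$ carries one.
\item Type $(2,1,1)$ carries one if the two single classes lie in the same interval at the doubled class, and none otherwise.
\item Types $(3,1)$ and $(4)$ carry one with probability $1/2$, and none otherwise.
\end{itemize}

For (a), consider one of the $r-h$ classes of size two, and list the other $r-2$ vertices cyclically around it. Of the $r-2$ gaps, $h-1$ lie between classes, which is more than half. This set of gaps therefore meets its rotation by $\lfloor(r-2)/2\rfloor$. So the intervals can be chosen to split these vertices as evenly as possible, leaving $\lfloor(r-3)^2/4\rfloor$ pairs on a common side. Summing over the doubled classes counts each set of type $(2,2)$ twice. This gives (a).

For (b), split the $h-1$ edges at each vertex as evenly as possible, and assign the classes by a uniformly random permutation. A set of type $(2,1,1)$ then carries a crossing with probability at most $\theta=(h-2)/(2h-2)$. Let $P=\sum\binom{a_i}2$. Share the expected contribution of each $4$-set equally among its pairs that lie inside a class. A pair in a class of size $a$ receives at most
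\[
f(a)=\theta\binom{r-a}2+\Bigl(\frac12-\theta\Bigr)\left(P-\binom a2\right)+\frac{(a-2)(r-a)}6+\frac{(a-2)(a-3)}{24}.
\]
Here $f'(a)=-(\theta-\frac16)r+(2\theta-\frac34)a+\frac38$, which is negative for $a\le r/6+1$.

Put $\bar a=r/h$ and $V=\sum(a_i-\bar a)^2\le h/4$. The leading coefficient of $f$ is at most $1/8$, so Chebyshev's sum inequality gives
\[
\crs(K_r)\le\sum_i\binom{a_i}2f(a_i)\le\frac Ph\sum_if(a_i)\le P\Bigl(f(\bar a)+\frac1{32}\Bigr).
\]
Now $P=h\binom{\bar a}2+V/2\le(r-h/2)^2/(2h)$, and substitution yields
\[
24\Bigl(f(\bar a)+\frac1{32}\Bigr)\le\kappa_h\bar a^2-(14h-9)\bar a+9\le\kappa_h\bar a\Bigl(\bar a-\frac5{2h}\Bigr).
\]
The last inequality is equivalent to $(26-h-\frac{75}{2h})\bar a\ge9$, which holds under either hypothesis of (b). Multiplying the two estimates proves (b).
\end{proof}

\section{Rerouting the nonedges}
Fox, Pach, and Suk~\cite{FPS} route missing edges through other factors of a Gallai join, and Sadhu~\cite{Sa} refines this using the singleton factors. We use the same resource, but choose the routes at random and allow them to share edges. The new crossings are paid for by crossings that disappear from the given drawing.

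\begin{lemma}[Rerouting]\label{lem:route}
Let $V(G)$ be partitioned into $J$ and $U$, with $|J|=j$ and $|U|=c\ge4$. Suppose that all nonedges lie in $J$, that there are at most $N$ of them, and that each vertex is in at most $\Delta\ge1$ of them. Let $1\le k\le c-3$ and $4\le v\le j$, and put
\[
\beta=\frac vj,\qquad b=\frac{v-2}{j-2},\qquad D=\max\Bigl\{k,\ b\Delta+\frac32(1-b)\Bigr\}.
\]
Then on every surface,
\[
\crs(K_{v+c-k})\le\Lambda\crs(G)+A,\qquad \Lambda=\max\{\Lambda_1,\Lambda_2,\Lambda_3\},
\]
where
\begin{gather*}
\Lambda_1=\frac{(c-k)_4}{(c)_4},\qquad
\Lambda_2=\beta\Bigl(1+\frac{(\beta\Delta-2k-1)_+}{c}\Bigr),\qquad
\Lambda_3=\frac{(v)_2}{(j)_2}\Bigl(1+\frac{D-k}c\Bigr)^2,\\
A=\frac1k\,\frac{(v)_4}{(j)_4}\left(\frac{N^2(j-4)}{2j}+\frac N2\right).
\end{gather*}
\end{lemma}
\begin{proof}
Fix a crossing-minimal drawing. Choose a $v$-set $J'\subseteq J$ and a $k$-set $W\subseteq U$, uniformly and independently. Keep the subdrawing on $J'\cup(U\setminus W)$. Assign each nonedge $uu'$ in $J'$ independently to a uniformly random $w\in W$. Draw it along $uw$, across a small disk around $w$ as a straight chord, and along $wu'$. The curves following one edge $uw$ all end at $u$, so they can be separated without crossing each other. We obtain a drawing of $K_{v+c-k}$.

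Only disjoint nonedges can cross in a disk. By convexity, $N'\le N$ nonedges on $j$ vertices form at most $\binom{N'}2-j\binom{2N'/j}2=N'^2(j-4)/(2j)+N'/2$ disjoint pairs. Hence the disks contain at most $A$ crossings in expectation.

Let $x_e$ be the number of curves along an edge $e$. An old crossing of $e$ and $f$ becomes $x_ex_f$ crossings, and $e,f$ have four distinct ends. It suffices to show that $\E[x_ex_f]\le\Lambda$. For $u\in J'$, let $d_u$ count its nonneighbors in $J'\setminus\{u\}$.

\emph{No end lies in $J$.} Then $\E[x_ex_f]=\Lambda_1$.

\emph{Exactly one end $u$ lies in $J$.} Given $u\in J'$, the mean of $d_u$ is at most $D_1:=\max\{\beta\Delta,2k+1\}$. Therefore
\[
\E[x_ex_f]\le\beta\,\frac{(c-k)_2}{(c)_3}(c-k-2+D_1)
\le\frac\beta c\Bigl(1-\frac{k-1}{c-1}\Bigr)(c-k-2+D_1)\le\Lambda_2 .
\]
The last step uses $c-k-2+D_1\ge c-1$.

\emph{At least two ends lie in $J$.} Choose two such ends $u,u'$, including the $J$-end of each of $e,f$ that joins $J$ to $U$. We have $x_ex_f=0$ unless $u,u'\in J'$. Condition on this event, which has probability $(v)_2/(j)_2$.

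Each other vertex of $J$ now lies in $J'$ with probability $b$, and these events are negatively correlated. So $d_u$ and $d_{u'}$ have mean at most $\mu=1+(\Delta-1)b$ and variance at most $\Delta b(1-b)\le(1-b)\mu$. Since $D\ge\mu+(1-b)/2$, both means are at most $D$, and Cauchy--Schwarz gives $\E[d_ud_{u'}]\le D^2$.

For $w\in U$, put $y_w=D/k$ if $w\in W$ and $y_w=1$ otherwise. Suppose $e=uw$ and $f=u'w'$. Distinct nonedges are assigned independently, and none is assigned to both $w$ and $w'$. Hence the conditional mean of $x_ex_f$ is at most
\[
\E[y_wy_{w'}]\le(\E y_w)^2=\Bigl(1+\frac{D-k}c\Bigr)^2,
\]
again by negative correlation. If at most one of $e,f$ joins $J$ to $U$, the conditional mean is at most $1+(D-k)/c$. In either case $\E[x_ex_f]\le\Lambda_3$.
\end{proof}

\section{Surfaces of Euler genus at most 12}
Throughout this section, $\Sigma$ has Euler genus between $1$ and $12$, and $G$ is a minimal counterexample of order $r+s$.

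\subsection{Small orders}
\begin{proposition}\label{prop:small}
If $r\ge16$, then $s\ge(2r+2)/5$.
\end{proposition}
\begin{proof}
Suppose that $r\ge16$ and $r\ge(5s-1)/2$. By Lemma~\ref{lem:structure}, after enlarging $J$ if necessary, we may apply Lemma~\ref{lem:route} with
\[
j=\Bigl\lfloor\frac{13s}6\Bigr\rfloor,\quad c=r+s-j,\quad k=\Bigl\lfloor\frac{s+2}4\Bigr\rfloor,\quad v=j-s+k,\quad \Delta=s,\quad N=\Bigl\lfloor s^2-\frac s2+2\Bigr\rfloor .
\]
Since $v+c-k=r$, we reach a contradiction once $(1-\Lambda)\crs(G)\ge A$.

For the single pair $(r,s)=(17,7)$, take $k=1$ and $v=9$ instead. Then $\Lambda=17/25$ and $A<77$. Since $B_{12}(17,7,4)=247.5$, we have $(1-\Lambda)\crs(G)\ge79.2$, as required.

In the other cases,
\[
\Lambda_1\le\Bigl(1-\frac4c\Bigr)^k\le\frac{c-4}{c-4+4k}\le1-\frac{4k}r .
\]
For fixed $s$ and $t$, the number $A$ is independent of $r$, the numbers $\Lambda_2,\Lambda_3$ are nonincreasing in $r$, and $B_{12}(r,s,t)/r$ is increasing in $r$. It therefore suffices to find $t$, a real $r_0\le r$, and $\eta>0$ such that
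\begin{equation}\label{eq:suffices}
\Lambda_2,\Lambda_3\le1-\eta\ \text{ at }r_0,\qquad \frac{4k}{r_0}\ge\eta,\qquad \eta\,B_{12}(r_0,s,t)\ge A .
\end{equation}
For $6\le s\le13$, the following values verify \eqref{eq:suffices} with $\eta=1/4$.
\[
\begin{array}{c|cccccccc}
s&6&7&8&9&10&11&12&13\\\hline
r_0&16&18&20&22&25&27&30&32\\
t&4&5&5&6&6&7&8&8\\
\max\{\Lambda_2,\Lambda_3\}<&0.74&0.72&0.70&0.68&0.71&0.70&0.73&0.72\\
A<&39&65&105&156&216&294&444&579\\
B_{12}(r_0,s,t)&174&315&606&955&1830&2692.5&4305&5995.5
\end{array}
\]

For $s\ge14$ take $r_0=(5s-1)/2$, $t=\lceil s/2\rceil+1$, and $\eta=1/6$. We have $\lfloor s/6\rfloor+3k\le s$, so $b\le\beta\le2/3$ and $D\le2s/3+1/2$. Also $k\ge(s-1)/4$ and $c\ge4s/3-1/2$. It follows that $4k/r_0\ge1/6$ and
\[
\Lambda_2\le\frac34,\qquad
\Lambda_3\le\frac49\Bigl(1+\frac{5s+9}{16s-6}\Bigr)^2<\frac56,\qquad
A\le\frac{16}{81}\cdot\frac{s^4}{2k}<\frac37s^3 .
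\]
Finally, since $s/2+1\le t\le(s+3)/2$,
\[
B_{12}(r_0,s,t)\ge\frac{s(s-2)}8\Bigl(\frac{11}4s^2-13s-\frac{41}4\Bigr)\ge\frac{3s}2\cdot\frac{7s^2}4>6\cdot\frac37s^3 .
\]
Thus \eqref{eq:suffices} holds.
\end{proof}

\subsection{The remaining orders}
Put $s_0(r)=6$ for $r\le15$ and $s_0(r)=\lceil(2r+2)/5\rceil$ for $r\ge16$.

\begin{proposition}\label{prop:rest}
We have $s<s_0(r)$.
\end{proposition}
\begin{proof}
Suppose $s\ge s_0(r)$. We first treat the ranges of $r$ shown below. In each row, $K_h$ embeds in $\Sigma$ by Theorem~\ref{thm:RY}, and $g$ denotes the largest Euler genus listed.
\[
\begin{array}{c|c|c|c|c}
\text{Euler genus}&h&\text{range}&t&\sigma\\\hline
1,2&6&r\ge18&\lfloor r/3\rfloor&r-2t+1\\
3,4&7&r\ge18&\lfloor r/3\rfloor&r-2t+1\\
5,6&9&r\ge18&\lfloor r/3\rfloor&r-2t+1\\
7,8,9&10&r\ge21&\lfloor(r+3)/4\rfloor&(2r+2)/5\\
10,11&11&r\ge22&\lfloor(r+2)/4\rfloor&(2r+2)/5\\
12&12&r\ge22&\lfloor(r+2)/4\rfloor&(2r+2)/5
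\end{array}
\]
In every row $6\le t\le r/3$ and $\sigma\le\min\{s,r-2t+1\}$. For the first three rows the latter follows from $r-2t\le(r+4)/3\le(2r+1)/5<s$. For the last three it follows from $r-2t+1\ge(r-1)/2$. By Theorem~\ref{thm:ineq} and Lemmas~\ref{lem:edges} and~\ref{lem:blow}(b), it suffices to show that
\[
F(r):=B_g(r,\sigma,t)-U_h(r)\ge0 .
\]

Fix $t$ and let $r$ vary over the real interval spanned by the integers with that value of $t$. Differentiation gives $U_h''(r)\ge12u_h(r-2)(r-6)$ for $h\le12$. The second derivative of the first term of $F$ is $(t-1)(t-2)$ in the first three rows, where $12u_h>1/9$. It is $0.82(t-1)(t-2)$ in the last three, where $12u_h>1/10$. Since $(t-1)(t-2)\le(r-3)(r-6)/9$, the function $F$ is concave.

So only the two endpoints need checking. At each endpoint, $F$ is a quartic in $x=t-6\ge0$. Table~\ref{tab:poly} shows that all its coefficients are positive.

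It remains to treat the smaller values of $r$. If $K_r$ embeds in $\Sigma$, there is no counterexample. Otherwise, Lemma~\ref{lem:edges} and integrality give
\begin{equation}\label{eq:integer}
\crs(G)\ge\binom{t-1}2\left(\Bigl\lceil M\bigl(r,\min\{s_0(r),r-2t+1\},t\bigr)\Bigr\rceil-\frac{(g-2)\,t(t+1)}4\right)
\end{equation}
for $3\le t\le(r-1)/2$. Table~\ref{tab:finite} compares this with Lemma~\ref{lem:blow}. The lower bound is at least the upper bound except in two starred entries.

The first has $r=9$ and Euler genus at most $2$. On the projective plane, \eqref{eq:integer} gives $26\ge24$. On the torus it gives $23$, while Lemma~\ref{lem:blow}(a) with $h=7$ gives $17$. On the Klein bottle it also gives $23$. There we take the projective drawing with at most $24$ crossings and add a crosscap to obtain at most $23$.

The second has $r=15$ and Euler genus $7$, $8$, or $9$. For Euler genus at most $8$, \eqref{eq:integer} gives $183\ge170$. The surface of Euler genus $9$ is nonorientable, and \eqref{eq:integer} gives $168$. Draw $K_{15}$ with at most $170$ crossings on the surface with seven crosscaps, and add two more to obtain at most $168$.

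In every case $\crs(G)\ge\crs(K_r)$, a contradiction.
\end{proof}

\section{Completion of the proofs}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
The sphere is the known case: see~\cite[Theorem~1.1]{Sa}, or combine~\cite{Hu} with~\cite{Ack}. On every other surface of Euler genus at most $12$, a minimal counterexample has $s\ge s_0(r)$, by Theorem~\ref{thm:BT}(b) and Proposition~\ref{prop:small}. This contradicts Proposition~\ref{prop:rest}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
We may assume that $\Sigma$ has Euler genus $g\ge13$. Let $G$ be a minimal counterexample, with $r$ large. Since $m\ge(r-1)n/2$, Theorem~\ref{thm:ineq} with $t=\lfloor r/g\rfloor$ gives $\crs(G)\ge\varepsilon r^4$, where $\varepsilon>0$ depends only on $g$.

Suppose first that $s\le2r/5$. The estimates for $\Lambda$ and $A$ in Proposition~\ref{prop:small} do not involve the surface. They give $1-\Lambda\ge\min\{1/6,(s-1)/r\}$ and $A\le s^3$. So $(1-\Lambda)\crs(G)\ge A$ for large $r$, a contradiction.

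Suppose next that $2r/5<s\le13r/20$. Take $q$ from Lemma~\ref{lem:structure}, and apply Lemma~\ref{lem:route} with
\[
j=2s+q,\qquad \Delta=s-6(q-1),\qquad N=s^2,\qquad k=\lceil r^{2/3}\rceil,\qquad v=j-s+k .
\]
Put $y=q/s\le1/6$. Uniformly in $s$ and $q$,
\[
\beta\le\frac12+\frac y4+o(1),\qquad
\frac\Delta c\le\frac{1-6y}{7/13-y}+o(1)\le\frac{13}7(1-4y)+o(1).
\]
Hence
\[
\beta+\beta^2\frac\Delta c\le\frac12+\frac y4+\frac{13}{28}(1-2y)+o(1)\le\frac{27}{28}+o(1),
\]
and $\Lambda_2,\Lambda_3\le27/28+o(1)$. For large $r$ this gives $1-\Lambda\ge k/r$, while $A\le r^4/k$. Since $k^2/r\to\infty$, we again have $(1-\Lambda)\crs(G)\ge A$. Thus a minimal counterexample has $s>0.65r$, which proves (a).

For (b), take $t=\lfloor0.18r\rfloor$. Then $r-2t+1\le s$, so Lemma~\ref{lem:edges} and Theorem~\ref{thm:ineq} give
\[
\crs(G)\ge\lambda_g r^4-O(r^3),\qquad \lambda_g=0.0162\bigl(0.64-0.0081(g-2)\bigr).
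\]
In each column below, $K_h$ embeds in $\Sigma$ and $\lambda_g>u_h$.
\[
\begin{array}{c|ccccc}
g&13\text{--}14&15\text{--}18&19\text{--}21&22\text{--}25&26\text{--}29\\\hline
h&12&13&14&15&16\\
10^5\lambda_g>&879&826&787&734&682\\
10^5u_h<&858&804&756&713&675
\end{array}
\]
Lemma~\ref{lem:blow}(b) now gives $\crs(G)\ge\crs(K_r)$ for large $r$, a contradiction.
\end{proof}

\appendix
\section{Numerical tables}
Each entry is a direct evaluation of a displayed formula.

\begin{table}[htbp]
\centering\small
\caption{Lower bounds for the coefficients of $F$ as a polynomial in $x=t-6$.}\label{tab:poly}
\begin{tabular}{rrlrrrrr}
\toprule
$g$&$h$&$r$&$x^4$&$x^3$&$x^2$&$x$&$1$\\
\midrule
2&6&$3t$&0.35&6.9&48&139&134\\
2&6&$3t+2$&0.35&7.8&58&158&100\\
4&7&$3t$&0.21&4.1&27&74&63\\
4&7&$3t+2$&0.21&5.3&43&129&103\\
6&9&$3t$&0.13&2.7&19&58&60\\
6&9&$3t+2$&0.13&4.4&43&168&213\\
9&10&$4t-3$&0.35&5.9&33&71&33\\
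9&10&$4t$&0.35&6.1&35&73&21\\
11&11&$4t-2$&0.28&4.5&23&39&0.6\\
11&11&$4t+1$&0.28&5.2&31&63&4\\
12&12&$4t-2$&0.31&5.2&29&60&27\\
12&12&$4t+1$&0.31&6.4&45&133&124\\
\bottomrule
\end{tabular}
\end{table}

\begin{table}[htbp]
\centering\small
\caption{An entry $a_t/b$ gives the lower bound $a$ from \eqref{eq:integer}, with parameter $t$ and the largest $g$ of the column, and the upper bound $b$ from Lemma~\ref{lem:blow}. Part (a) of the lemma is used for $r<2h$, and part (b), rounded down, otherwise. Blank cells have $r\le h$ or are covered by Table~\ref{tab:poly}.}\label{tab:finite}
\[
\begin{array}{r|ccccccc}
g&1,2&3&4&5,6&7,8,9&10,11&12\\
h&6&7&8&9&10&11&12\\\hline
r=7&4_3/4&&&&&&\\
8&13_3/11&10_3/6&&&&&\\
9&23_3/24^*&20_3/17&17_3/9&&&&\\
10&51_4/42&36_4/33&30_3/23&24_3/12&&&\\
11&87_4/70&72_4/58&57_4/45&38_3/31&29_3/16&&\\
12&132_4/130&117_4/90&102_4/74&72_4/57&43_3/39&37_3/20&\\
13&210_5/193&165_4/135&150_4/115&120_4/94&75_4/72&52_3/49&49_3/25\\
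14&312_5/276&267_5/227&195_4/165&165_4/140&120_4/114&90_4/87&75_4/59\\
15&420_5/382&375_5/317&330_5/231&240_5/201&168_4/170^*&138_4/138&123_4/105\\
16&546_5/517&501_5/432&456_5/363&366_5/273&237_4/237&207_4/200&192_4/162\\
17&800_6/685&633_5/575&588_5/486&498_5/364&363_5/322&279_4/279&264_4/235\\
18&&&&&483_5/420&393_5/371&348_5/321\\
19&&&&&609_5/540&519_5/484&474_5/427\\
20&&&&&783_5/779&693_5/612&648_5/548\\
21&&&&&&837_5/765&792_5/693
\end{array}
\]
\end{table}

\clearpage
\begin{thebibliography}{99}
\bibitem{Ack} E. Ackerman, On topological graphs with at most four crossings per edge, \emph{Comput. Geom.} 85 (2019), 101574.
\bibitem{ACF} M. O. Albertson, D. W. Cranston, and J. Fox, Crossings, colorings, and cliques, \emph{Electron. J. Combin.} 16 (2009), R45.
\bibitem{BT} J. Bar\'at and G. T\'oth, Towards the Albertson conjecture, \emph{Electron. J. Combin.} 17 (2010), R73.
\bibitem{CM} S. Cao and S. S. Mehat, Albertson's conjecture for chromatic numbers at most 29, arXiv:2609.04771.
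\bibitem{Cr} D. W. Cranston, Progress on Albertson's conjecture, arXiv:2512.08020.
\bibitem{FPS} J. Fox, J. Pach, and A. Suk, Immersions and Albertson's conjecture, arXiv:2510.05893.
\bibitem{Ga} T. Gallai, Kritische Graphen II, \emph{Publ. Math. Inst. Hungar. Acad. Sci.} 8 (1963), 373--395.
\bibitem{Hu} P. Hungerl\"ander, A crossing lemma with constant $2/27$, arXiv:2612.44886.
\bibitem{Ka} P. C. Kainen, A lower bound for crossing numbers of graphs with applications to $K_n$, $K_{p,q}$, and $Q(d)$, \emph{J. Combin. Theory Ser. B} 12 (1972), 287--298.
\bibitem{LR} A. G. Luiz and R. B. Richter, Remarks on a conjecture of Bar\'at and T\'oth, \emph{Electron. J. Combin.} 21 (2014), P1.57.
\bibitem{OAI} OpenAI, The crossing number of complete graphs, preprint (2026), \texttt{github.com/openai/math}.
\bibitem{Ri} G. Ringel, \emph{Map Color Theorem}, Springer, 1974.
\bibitem{Sa} A. Sadhu, A proof of Albertson's conjecture, arXiv:2609.01682.
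\bibitem{SS} M. Schaefer and D. \v{S}tefankovi\v{c}, Crossing numbers of complete graphs: the independent odd crossing number, arXiv:2611.21516.
\bibitem{K11} The toroidal crossing number of $K_{11}$, arXiv:2612.09659.
\end{thebibliography}

\end{document}
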